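\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\title[Almost equal primes with fewer summands]{Sums of powers of almost equal primes\\ with fewer summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frac{21}{40}<\theta<1$ and $X=(n/s)^{1/k}$. We prove that every large integer $n$ satisfying the usual congruence condition is a sum of $s$ $k$th powers of primes $p$ with $|p-X|\le X^\theta$, provided that $s\ge k^2-(4\theta-1)k+C\sqrt k$ for an absolute constant $C$. Earlier work covering this range of $\theta$ required $s>k^2+k$. We reduce the number of summands explicitly for every $k\ge3$, and we treat five squares for $\theta>\frac45$ and nine cubes for $\theta>\frac89$. The main ingredient is a large values estimate for short Weyl sums, obtained by averaging over the arithmetic progressions in the interval of summation.
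\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge2$. When $p^\tau\|k$, put $\gamma=\tau+2$ if $p=2$ and $\tau>0$, and $\gamma=\tau+1$ otherwise. Let $R=R(k)$ be the product of the $p^\gamma$ with $(p-1)\mid k$. By a theorem of Hua \cite{Hua}, the equation
\begin{equation}\label{1.1}
p_1^k+\dots+p_s^k=n
\end{equation}
is soluble in primes when $s>2^k$ and $n\equiv s\pmod R$ is large. We are concerned with solutions in which all the primes are close to $X=(n/s)^{1/k}$. Call the triple $(k,s,\theta)$ \emph{attainable} if, for all sufficiently large $n\equiv s\pmod R$, there is a solution of \eqref{1.1} with $|p_i-X|\le X^\theta$ for each $i$. An argument of Wright \cite{Wri} rules out $\theta<\frac12$.

Wei and Wooley \cite{WW} were the first to obtain an exponent $\theta<1$ independent of $k$. For $k\ge4$ their conditions are $s>2k(k-1)$ and $\theta>\frac56$, and Huang \cite{Huang} replaced $\frac56$ by $\frac{19}{24}$. After the proof of the main conjecture in Vinogradov's mean value theorem, Kumchev and Liu \cite{KLiu} treated $s>k(k+1)$ and $\theta>\frac{31}{40}$. With two more summands, Matom\"aki and Shao \cite{MS} reached $\theta>\frac23$. Salmensuu \cite{Sal} then brought the transference principle to the problem, and his work was refined by Wang \cite{Wang}. Her result is that $(k,s,\theta)$ is attainable when $s>k(k+1)$ and
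\begin{equation}\label{1.2}
\text{either}\quad \theta>\tfrac{11}{20},\qquad\text{or}\quad \theta>\tfrac{21}{40}\ \text{ and }\ s\ge43 .
\end{equation}

An attainable exponent yields a bound for the gaps between primes, and $\frac{21}{40}$ is the exponent of Baker, Harman and Pintz \cite{BHP} in that problem (the preprint \cite{Li} gives $0.52$). So there is at present little room to reduce $\theta$. Salmensuu \cite[Remark 1]{Sal} asked instead whether the condition $s>k(k+1)$ can be relaxed. We note that the diminishing ranges which give $O(k\log k)$ summands in the unrestricted problem cannot be used for almost equal primes. Our main theorem answers his question.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Let $k\ge2$, $\frac{21}{40}<\theta<1$ and
$$s\ge k^2-(4\theta-1)k+C\sqrt k .$$
Then, for every sufficiently large $n\equiv s\pmod R$, the equation \eqref{1.1} is soluble in primes with $|p_i-X|\le X^\theta$ $(1\le i\le s)$, where $X=(n/s)^{1/k}$.
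\end{theorem}

Thus $k^2-1.1k+O(\sqrt k)$ summands suffice for every $\theta>\frac{21}{40}$. In particular, for large $k$ it is enough that $s>k(k-1)$. This halves the requirement of \cite[Theorem 1.1]{WW}, and is the condition under which that paper represents almost all $n$. It also lies below the threshold $k^2-k+O(\sqrt k)$ obtained by Bourgain \cite{Bou17} and Wooley \cite{Woo19} for the asymptotic formula in Waring's problem with unrestricted summands.

A simpler form of the argument improves on Wang's theorem for every $k\ge3$. Write $\rho(r)=r(2k+1-r)$ and
$$\Delta_k(\theta)=\max_{\substack{r\in\Z\\ 1\le r\le\theta(k+1)-1}}\rho(r)\min\Bigl\{\frac13,\frac{\theta}{r+\theta}\Bigr\}.$$

\begin{theorem}\label{thm2}
Let $k\ge3$ and $\theta<1$, and assume \eqref{1.2}. Then $(k,s,\theta)$ is attainable whenever $s>k(k+1)-2\lfloor\Delta_k(\theta)/2\rfloor$.
\end{theorem}

The first values of $s$ are shown below, with $\theta>\frac{11}{20}$ for $k\le6$ and $\theta>\frac{21}{40}$ for $k\ge7$.
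$$\begin{array}{c|cccccccc}
k&3&4&5&6&7&8&9&10\\ \hline
\text{Wang}&13&21&31&43&57&73&91&111\\
\text{Theorem \ref{thm2}}&11&19&29&39&53&67&85&103
\end{array}$$
For $k\le4$ we can come down to Hua's number $2^k+1$ by using longer intervals.

\begin{theorem}\label{thm3}
The triple $(k,s,\theta)$ is attainable for $\theta>\theta_0$ in each of the following cases:
$$\begin{array}{c|ccccc}
(k,s)&(2,5)&(2,6)&(3,9)&(3,10)&(4,17)\\ \hline
\theta_0&4/5&2/3&8/9&4/5&3/4
\end{array}$$
\end{theorem}

For five and six squares, the best earlier exponents known to us are $\frac89$ and $\frac{17}{20}$, due to Kumchev and Li \cite{KLi}.

One expects that every $\theta>\frac12$ is attainable with $O(k)$ summands. Our results fall well short of this, since they do not alter the leading term $k^2$.

The idea behind Theorem \ref{thm1} is as follows. If a Weyl sum over an interval of length $Y$ is large, then it is large on average over the progressions $x+pa$ $(1\le a\le H)$ in that interval. Each progression gives a polynomial in $a$ with a large Weyl sum, and Vinogradov's mean value theorem limits the number of such polynomials. There are nearly $Y^2$ progressions, and we show that the polynomials they produce are essentially distinct. This saves a factor of nearly $Y^2$, which is worth about $4\theta k$ summands.

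We make use of several earlier ideas. The saving from translations alone is due, for long intervals, to Wooley \cite{Woo12}; see \cite{RR} for an application of his estimates to almost proportional integer summands. Shifts by products go back to Vinogradov. The binomial descent is that of Daemen \cite{Dae}, and the estimate of Hua type in \S3 follows Bourgain \cite{Bou17}. Our treatment of the frequencies that give the same polynomial is modelled on the fibre argument of Chow and Dietmann \cite{CD}, though the exponential sum estimate that we need is different. The passage to primes follows \cite{Sal,Wang}, which build on \cite{Green,MMS}.

In \S2 we deduce the theorems from five propositions. Section 3 contains the basic mean value estimates. Translations are exploited in \S4, and general progressions in \S\S5 and 6. Squares and cubes are the subject of \S7, and primes enter in \S8.

Statements containing $\eps$ hold for each $\eps>0$. Implicit constants may depend on $k$, $s$, $\theta$, $\eps$ and other fixed exponents, and $X$ is always large. We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\|z\|$ is the distance from $z$ to $\Z$.

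\section{Outline of the method}
Let $\frac12<\theta<1$, and put
$$Y=X^\theta,\qquad Z=X^{k-1}Y,\qquad K=k(k+1),\qquad \cI=\Z\cap[X-Y,X+Y].$$
For a complex sequence $\ba$ with $|a_x|\le1$, and for $\lambda\ge1$, define
$$F(\alpha;\ba)=\sum_{x\in\cI}a_xe(\alpha x^k),\qquad \fE(\lambda;\ba)=\{\alpha\in\T:|F(\alpha;\ba)|\ge Y/\lambda\},$$
and put $E(\lambda;\ba)=Z\mes\fE(\lambda;\ba)$. We omit $\ba$ from the notation when $a_x=1$ for all $x$. An exponent $v$ is \emph{permissible} if $E(\lambda;\ba)\ll X^\eps\lambda^v$ uniformly in $\lambda$ and $\ba$.

Suppose that $v$ is an even integer, that $B\ge1$, and that $E(\lambda)\ll X^\eps B\lambda^v$ for all $\lambda\ge1$. By orthogonality and a dyadic dissection,
$$\int_0^1|F(\alpha;\ba)|^v\dd\alpha\le\int_0^1|F(\alpha)|^v\dd\alpha\ll X^\eps BY^vZ^{-1},$$
and hence
\begin{equation}\label{2.1}
E(\lambda;\ba)\ll X^\eps B\lambda^v .
\end{equation}
For even $v$ it therefore suffices to estimate $E(\lambda)$. We have three bounds for this quantity.

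\begin{proposition}\label{p1}
When $r$ is an integer with $1\le r<k$, and $\fB$ is an interval of length $X^{-r}$, one has $Z\mes(\fE(\lambda)\cap\fB)\ll X^\eps\lambda^{K-\rho(r)}$. In particular, $E(\lambda)\ll X^{r+\eps}\lambda^{K-\rho(r)}$.
\end{proposition}

\begin{proposition}\label{p2}
When $k\ge3$ and $r$ is an integer with $1\le r\le\theta(k+1)-1$, one has
$$E(\lambda)\ll X^\eps\Bigl(\lambda^KY^{-1}+\min\bigl\{\lambda^{K-\rho(r)/3},\ \lambda^{2K/3}(X/Y)^{k/3}\bigr\}\Bigr).$$
\end{proposition}

\begin{proposition}\label{p3}
Let $j$ be an integer with $40\le j<k/3$, and let $\frac{21}{40}\le\theta\le1-1/j$. Then for $1\le\lambda\le X^{1/(80j^2)}$ one has
$$E(\lambda)\ll X^{2/j+\eps}\lambda^{K+2}Y^{-2}+X^{3j+2}.$$
\end{proposition}

For squares and cubes we also need a bound for very large values that holds for general coefficients.

\begin{proposition}\label{p4}
Let $k\in\{2,3\}$ and $\eta>0$. Then for $1\le\lambda\le Y^{2^{-k}-\eta}$ one has
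$$E(\lambda;\ba)\ll X^\eps\bigl(\lambda^{2k}+\lambda^{4k}XY^{-2}\bigr).$$
\end{proposition}

The last proposition connects these estimates with the primes.

\begin{proposition}\label{p5}
Let $v\ge2k$ be permissible, let $s>v$, and suppose that $s\ge3k$ or $k=2$. If \eqref{1.2} holds, then $(k,s,\theta)$ is attainable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
By enlarging $C$ and appealing to Wang's theorem, we may assume that $k\ge360^2$. Put $j=\lfloor\sqrt k/9\rfloor$, so that $j\ge40$, $80j^2\le k$ and $4k/j\le36.9\sqrt k$. If $\theta>1-1/j$ we decrease it to $1-1/j$, which changes $4\theta k$ by $O(\sqrt k)$. Let $D=4\theta k-47\sqrt k$. We claim that
\begin{equation}\label{2.2}
E(\lambda)\ll X^\eps\lambda^{K-D}\qquad(\lambda\ge1).
\end{equation}
Write $\lambda=X^u$, $u_1=1/(4k)$ and $u_2=1/(2k-5\sqrt k)$.

If $u\le u_1$, then $\lambda^D\le Y$. Since $\rho(7)/3\ge4k$, the claim follows from Proposition \ref{p2} with $r=7$.

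If $u\ge u_2$, take $r=\lceil\sqrt k\rceil$ in Proposition \ref{p1}. We have $\rho(r)-D\ge r(2k-5\sqrt k)$, so that $X^r\le\lambda^{\rho(r)-D}$, and the claim follows again.

If $u_1\le u\le u_2$, then $u\le1/k$ and Proposition \ref{p3} applies. Both of its terms are acceptable, because
$$(2\theta-2/j)/u_2\ge4\theta k-46.9\sqrt k\ge D+2\quad\text{and}\quad(K-D)u_1\ge\tfrac14(k-3)\ge3j+2 .$$

This proves \eqref{2.2}. By \eqref{2.1}, the least even integer $v\ge K-D$ is permissible, and Proposition \ref{p5} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Taking a weighted geometric mean, we find that
$$\min\{\lambda^KY^{-1},X^r\lambda^{K-\rho(r)}\}\le\lambda^{K-\rho(r)\theta/(r+\theta)}.$$
Propositions \ref{p1} and \ref{p2} therefore give $E(\lambda)\ll X^\eps\lambda^{K-\Delta_k(\theta)}$. So the even integer $v=K-2\lfloor\Delta_k(\theta)/2\rfloor$ is permissible. Since $v>2K/3\ge3k-1$, Proposition \ref{p5} applies.
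\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $\theta<1$. The usual proof of Hua's lemma \cite[Lemma 2.5]{Vau} works for any interval, and gives $\int_0^1|F|^{2^l}\ll X^\eps Y^{2^l-l}$ for $1\le l\le k$. Thus
\begin{equation}\label{2.3}
E(\lambda)\ll X^\eps\lambda^{2^l}ZY^{-l}.
\end{equation}

Let $k=4$ and $\theta>\frac34$. Then
$$\min\{\lambda^{20}Y^{-1},\lambda^8X^3Y^{-2}\}\le\lambda^{16}XY^{-4/3}\le\lambda^{16}.$$
So \eqref{2.3} with $l=3$ and Proposition \ref{p2} with $r=2$ show that $16$ is permissible.

Now let $k\in\{2,3\}$. We have $E(\lambda)\ll X^\eps\lambda^{2^k}X/Y$. For $k=2$ this is \eqref{2.3} with $l=2$. For $k=3$ it follows from \eqref{2.3} with $l=2$ and Proposition \ref{p2}, because $\min\{\lambda^{12}Y^{-1},\lambda^4X^2Y^{-1}\}\le\lambda^8X/Y$. By \eqref{2.1}, the same bound holds for $E(\lambda;\ba)$. When $\lambda\ge Y^{2^{-k}-\eta}$ it gives
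$$E(\lambda;\ba)\ll X^{\eps+O(\eta)}\lambda^{2^k/\theta}.$$
For smaller $\lambda$ we have $XY^{-2}\le\lambda^{2^k(1/\theta-2)}$ and $4k\le2^{k+1}$, so the same estimate follows from Proposition \ref{p4}. As $\eta$ is arbitrary, $2^k/\theta$ is permissible. All five cases now follow from Proposition \ref{p5}.
\end{proof}

\section{Mean value estimates}
For $d\ge1$, $H\ge2$ and $\bb\in\T^d$, put
$$G_d(\bb;H)=H^{-1}\max_{\cJ}\Bigl|\sum_{a\in\cJ}e(\beta_1a+\dots+\beta_da^d)\Bigr|,$$
where $\cJ$ runs over the subintervals of $[-H,H]$. We divide $\T^d$ into congruent boxes whose $i$th side has length $1/\lceil H^i\rceil$, and call these boxes \emph{$H$-cells}.

\begin{lemma}\label{l31}
If $\|\beta_i-\beta_i'\|\ll H^{-i}$ for each $i$, then $G_d(\bb';H)\ll G_d(\bb;H)$. Moreover, summing over all $H$-cells $\cC$, one has
$$\sum_{\cC}\sup_{\bb\in\cC}G_d(\bb;H)^{d(d+1)}\ll H^\eps .$$
\end{lemma}

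\begin{proof}
The first claim follows by partial summation. If $g(\bb)$ denotes the exponential sum over all of $[-H,H]$, then
$$HG_d(\bb;H)\ll\int_0^1|g(\beta_1+\gamma,\beta_2,\dots,\beta_d)|\min\{H,\|\gamma\|^{-1}\}\dd\gamma .$$
Vinogradov's mean value theorem \cite{BDG,Woo19} gives $\int_{\T^d}|g|^{d(d+1)}\ll H^{d(d+1)/2+\eps}$. By Minkowski's inequality, $\int_{\T^d}G_d^{d(d+1)}\ll H^{\eps-d(d+1)/2}$. Each cell has volume of order $H^{-d(d+1)/2}$, so the second claim follows from the first.
\end{proof}

We next record two forms of the binomial descent.

\begin{lemma}\label{l32}
Let $x$ and $m$ be coprime natural numbers, and let $1\le l<k$. Suppose that $\|\gamma x^{k-i}m^i\|\le\delta_i$ for $l\le i\le k$, where $x\delta_i+m\delta_{i-1}<1$ for $l<i\le k$. Then $\|\gamma m^l\|\le\delta_lx^{l-k}$.
\end{lemma}

\begin{proof}
Let $n_i$ be an integer nearest to $\gamma x^{k-i}m^i$. Then $|xn_i-mn_{i-1}|<1$, and so $xn_i=mn_{i-1}$ for $l<i\le k$. Hence $x^{k-l}n_k=m^{k-l}n_l$, and $x^{k-l}$ divides $n_l$. The result follows on dividing the inequality $|\gamma x^{k-l}m^l-n_l|\le\delta_l$ by $x^{k-l}$.
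\end{proof}

\begin{lemma}\label{l33}
Let $x\asymp X$ be an integer and let $Q\ge1$. The set $\fB(x,Q)$ of $\gamma\in\T$ with $\|\gamma x^{k-i}\|\le QY^{-i}$ $(1\le i\le k)$ satisfies
$$\mes\fB(x,Q)\ll QZ^{-1}\prod_{i=2}^k(1+XQY^{-i}).$$
\end{lemma}

\begin{proof}
The $i$th condition confines $\gamma$ to intervals of length $2QY^{-i}x^{i-k}$ centred at the multiples of $x^{i-k}$. For $i=k$ there is one such interval. Each interval of index $i\ge2$ meets $O(1+XQY^{-i})$ intervals of index $i-1$, and those of index $1$ have length $O(Q/Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Put $d=k-r$ and $2t=d(d+1)=K-\rho(r)$. We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} for non-degenerate curves (see also \cite{Bou17,GLYZ}), in the following form. Let $\Gamma:[\frac12,2]\to\R^d$ be smooth, with $\det(\Gamma',\dots,\Gamma^{(d)})$ nowhere zero. Then the mean value of
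$$\Bigl|\sum_{X/2\le x\le2X}a_xe(\mathbf z\cdot\Gamma(x/X))\Bigr|^{2t}$$
over a cube of side at least $X^d$ is $O(X^\eps(\sum|a_x|^2)^t)$. Take $\Gamma(y)=(y,\dots,y^{d-1},y^k)$. By rescaling and periodicity,
\begin{equation}\label{3.1}
X^r\int_{-X^{-r}}^{X^{-r}}\int_{\T^{d-1}}\Bigl|\sum_{x\in\cI}e(\beta_1x+\dots+\beta_{d-1}x^{d-1}+\alpha x^k)\Bigr|^{2t}\dd\bb\dd\alpha\ll X^\eps Y^t .
\end{equation}

Insertion of a Fej\'er kernel shows that $\int_\fB|F|^{2t}\ll X^{-r}S$, where $S$ counts the $\mathbf x\in\cI^{2t}$ with $|\sum_{i\le t}(x_i^k-x_{t+i}^k)|\le X^r$. Let $X_0=\lfloor X\rfloor$ and
$$h_l=\sum_{i\le t}\bigl((x_i-X_0)^l-(x_{t+i}-X_0)^l\bigr)\ll Y^l .$$
By \eqref{3.1} and a second Fej\'er kernel, each value of $(h_1,\dots,h_{d-1})$ contributes $O(X^\eps Y^t)$ to $S$.

It remains to count these tuples. If $d\ge2$, the binomial theorem shows that the integer
$$w=\sum_{l=1}^{d-1}\binom klX_0^{d-1-l}h_l$$
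is $O(Y^d/X)$. Once $w$ and $h_{d-1},\dots,h_{l+1}$ are given, $\binom klh_l$ is determined modulo $X_0$. As $Y^2>X$, this leaves $O(Y^l/X)$ choices for $h_l$ when $l\ge2$, and finally $h_1$ is determined. There are thus $O(Y^{t-1}X^{1-d})$ tuples, and this is trivially true also for $d=1$. We conclude that $\int_\fB|F|^{2t}\ll X^\eps Y^{2t}/Z$, which implies the proposition.
\end{proof}

\section{Large values, I: translations}
Write $\bb(\alpha;x,m)\in\T^k$ for the vector of non-constant coefficients of $\alpha(x+ma)^k$, regarded as a polynomial in $a$. Thus
$$\beta_i(\alpha;x,m)=\binom ki\alpha x^{k-i}m^i\qquad(1\le i\le k).$$

\begin{proof}[Proof of Proposition \ref{p2}]
Put $H=2Y$ and $\delta=3kXY^{-k}$. Let $M(\alpha)$ be the number of integers $h$ with $|h|\le2Y$ and $\|kh\alpha\|\le\delta$. It suffices to estimate the measure of
$$\fE_M=\{\alpha\in\fE(\lambda):M\le M(\alpha)<2M\}$$
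when $M\ll Y$ is a power of $2$. Put $Q=Y/M$.

For $\alpha\in\fE_M$ and $x\in\cI$ we have $G_k(\bb(\alpha;x,1);H)\ge1/(2\lambda)$. We raise this to the power $K$, sum over $x$ and integrate over $\alpha$. By Lemma \ref{l31},
\begin{equation}\label{4.1}
Y\lambda^{-K}\mes\fE_M\ll X^\eps\max_\cC\sum_{x\in\cI}\mes\{\alpha\in\fE_M:\bb(\alpha;x,1)\in\cC\}.
\end{equation}
Suppose that $\bb(\alpha;x,1)$ and $\bb(\alpha';x',1)$ lie in the same cell. Their last two coordinates show that
$$\|k\alpha(x-x')\|\le\|k\alpha x-k\alpha'x'\|+kx'\|\alpha-\alpha'\|\le\delta .$$
So the sum in \eqref{4.1} has at most $2M$ non-zero terms. If moreover $x=x'$, then $k!(\alpha-\alpha')\in\fB(x,k!)$. Each term is therefore $O(1/Z)$ by Lemma \ref{l33}, and
\begin{equation}\label{4.2}
Z\mes\fE_M\ll X^\eps\lambda^KQ^{-1}.
\end{equation}
This is sufficient when $M=1$.

Now let $M\ge2$ and $\alpha\in\fE_M$. Since $k\ge3$ and $\theta>\frac12$, we have $4Y\delta<1$. Any two integer pairs $(h,a)$ with $|h|\le2Y$ and $|kh\alpha-a|\le\delta$ therefore have determinant zero. So they are all multiples of one primitive pair, and some multiplier is at least $M/3$. Hence there is a natural number $q\le6Q$ with $\|kq\alpha\|\le3\delta/M$.

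It follows that $\fE_M$ is covered by $O(Q^2)$ intervals of total length $O(Q^2XY^{-k-1})$. As $X^{r+1}\le Y^{k+1}$, it is also covered by $O(Q^2)$ intervals of length $X^{-r}$. Using Proposition \ref{p1}, we obtain
$$Z\mes\fE_M\ll X^\eps Q^2\min\{\lambda^{K-\rho(r)},(X/Y)^k\}.$$
The proposition follows on taking the geometric mean of \eqref{4.2} and this bound, with weights $\frac23$ and $\frac13$.
\end{proof}

\section{An estimate of Weyl type}
In this section and the next we assume the hypotheses of Proposition \ref{p3}, and put $H=X^{1/j}$ and $P=Y/H$. Then
\begin{equation}\label{5.1}
P\ge X^{1/2},\qquad H\le X/Y,\qquad H^2\le Y^2/X .
\end{equation}
The letters $p$ and $p'$ denote primes in $(P,2P]$. Shifting the variable of summation by $pa$ and averaging over $1\le a\le H$, we find that
\begin{equation}\label{5.2}
F(\alpha)\ll\sum_{|x-X|\le3Y}G_k(\bb(\alpha;x,p);H).
\end{equation}

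Since $H$ is small, many well separated values of $\alpha$ now give rise to the same cell. The next lemma shows that the corresponding sequences $e(\alpha x^k)$ are nearly orthogonal on $\cI$. It is important that the saving depends on $j$ and not on $k$.

\begin{lemma}\label{l51}
Let $\gamma=b/p^g+\gamma_0$, where $0\le g\le j$, $p\nmid b$ and $\gamma_0\ll X^{j-k}Y^{-j}$. If $g\ge1$ or $|\gamma_0|\ge H/Z$, then $F(\gamma)\ll YH^{-1/(36j)}$.
\end{lemma}

\begin{proof}
Suppose that $2\le m\le k$, $p\nmid c$ and $\beta\in\R$, and that $\cJ$ is an interval of length $O(Y)$. On cutting $\cJ$ into intervals of length at most $p$, completing the sums and applying Weil's bound, one obtains
\begin{equation}\label{5.3}
\sum_{x\in\cJ}e(cx^m/p+\beta x)\ll Yp^{-1/2}\log p\ll YX^{\eps-1/4}.
\end{equation}

Put $T_l=|\gamma_0|X^{k-l}Y^l$, so that $T_{l+1}=T_lY/X\le T_l/H$ and $T_{j+1}\le1$. Let $i$ be the least integer with
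$$i\ge\max\{0,g-1\}\quad\text{and}\quad T_{i+2}\le H^{(i+1)/4}.$$
Then $0\le i\le j-1$.

Suppose first that $i=0$. If $g=1$, we note that $\gamma_0x^k$ differs from a linear function by one of total variation $O(T_2)$ on $[X-Y,X+Y]$. Partial summation and \eqref{5.3} give $F(\gamma)\ll H^{1/4}YX^{\eps-1/4}$. If $g=0$, the derivative of $\gamma_0x^k$ has order of magnitude $T_1/Y=T_2XY^{-2}$, which is $o(1)$ by \eqref{5.1}. The Kusmin--Landau inequality then gives $F(\gamma)\ll Y/T_1\le Y/H$. Both bounds are sufficient.

Suppose from now on that $i\ge1$. We claim that, for any arc of $\T$ of length $H^{-i}$, the number $A$ of integers $x$ with $|x-X|\le3Y$ for which $\beta_i(\gamma;x,p)$ lies in the arc satisfies
\begin{equation}\label{5.4}
A\ll YH^{-i/4}.
\end{equation}
Put $\psi(x)=\binom ki\gamma_0p^ix^{k-i}$. In this range of $x$ we have
$$Y|\psi'(x)|\asymp T_{i+1}H^{-i}\quad\text{and}\quad Y^2|\psi''(x)|\ll T_{i+2}H^{-i}\le H^{-i/2}.$$

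If $g=i+1$, then $\beta_i(\gamma;x,p)=cx^{k-i}/p+\psi(x)$ with $p\nmid c$. So there are real numbers $\beta$ and $\beta'$ such that each $x$ counted by $A$ satisfies
$$\|cx^{k-i}/p+\beta x+\beta'\|\ll H^{-i/2}.$$
We detect this condition by a Fej\'er kernel whose degree has order $H^{i/2}$. Since $H^i\le X/H$, the degree is less than $p$. Hence \eqref{5.3} gives $A\ll YH^{-i/2}+YX^{\eps-1/4}\ll YH^{-i/4}$.

If $g\le i$, then $\beta_i(\gamma;x,p)\equiv\psi(x)\pmod1$, and the minimality of $i$ shows that $T_{i+1}>H^{i/4}$. The range of $\psi$ meets $O(1+T_{i+1}H^{-i})$ translates of the arc, and each accounts for $O(1+Y/T_{i+1})$ integers $x$. Also
$$T_{i+1}H^{-i}=T_{i+2}H^{-i}X/Y\le YH^{-i/2}.$$
Multiplying out, we obtain \eqref{5.4} in this case too.

Now put $d=3i$, so that $d<k$. For $l>d$ we have $l\ge g$ and $T_l\le H^{(i+1)/4-(2i-1)}\le1$, and so $\|\beta_l(\gamma;x,p)\|\ll H^{-l}$. By the first part of Lemma \ref{l31}, we may replace $G_k$ in \eqref{5.2} by $G_d$, evaluated at the first $d$ coordinates. By \eqref{5.4}, each $H$-cell of $\T^d$ arises from $O(YH^{-i/4})$ values of $x$. H\"older's inequality and the second part of Lemma \ref{l31} therefore yield
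$$|F(\gamma)/Y|^{d(d+1)}\ll H^{\eps-i/4}.$$
The lemma follows, since $4d(d+1)/i=12(3i+1)<36j$.
\end{proof}

\begin{lemma}\label{l52}
Let $\alpha_0\in\T$ and $0<\omega\ll X^{j-k}Y^{-j}$. Then
$$\mes\bigl(\fE(\lambda)\cap(\alpha_0+p^{-j}\Z+[-\omega,\omega])\bigr)\ll\lambda^2H/Z .$$
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_V$ be a maximal $H/Z$-separated subset of the set in question. Lemma \ref{l51} applies to each difference $\alpha_u-\alpha_v$ with $u\ne v$. By the Hal\'asz--Montgomery inequality,
$$(VY/\lambda)^2\le|\cI|\sum_{u,v}|F(\alpha_u-\alpha_v)|\ll VY^2+V^2Y^2X^{-1/(36j^2)}.$$
As $\lambda^2\le X^{1/(40j^2)}$, it follows that $V\ll\lambda^2$. The measure of the set is at most $2VH/Z$.
\end{proof}

\section{Large values, II: general progressions}
We now prove Proposition \ref{p3}. Let $\mathcal V$ be the set of pairs $(x,p)$ with $|x-X|\le3Y$ and $p\nmid x$. The terms of \eqref{5.2} with $p\mid x$ contribute $O(H)$, which is $o(Y/\lambda)$. So, by H\"older's inequality, every $\alpha\in\fE(\lambda)$ satisfies
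\begin{equation}\label{6.1}
\sum_{(x,p)\in\mathcal V}G_k(\bb(\alpha;x,p);H)^K\gg\lambda^{-K}YP/\log X .
\end{equation}
We show that, outside a small exceptional set, the cell containing $\bb(\alpha;x,p)$ determines the pair $(x,p)$.

\begin{lemma}\label{l61}
There is a set $\fX\subset\T$ with $Z\mes\fX\ll X^{3j+2}$ having the following property. Let $(x,p),(x',p')\in\mathcal V$, and suppose that $\bb(\alpha;x,p)$ and $\bb(\alpha';x',p')$ lie in the same $H$-cell. If $\alpha\notin\fX$, then $(x,p)=(x',p')$, and $\alpha-\alpha'$ lies within $O(X^{j-k}Y^{-j})$ of a multiple of $1/(k!\,p^j)$.
\end{lemma}

\begin{proof}
Put $y_i=k!\,\alpha x^{k-i}p^i$, and define $y_i'$ similarly. Then $\|y_i-y_i'\|\ll H^{-i}$ for $1\le i\le k$. Since $p'y_{i-1}'=x'y_i'$, it follows that
$$\|p'y_{i-1}-x'y_i\|\ll XH^{-i}\qquad(2\le i\le k).$$
Let $h=p'x-px'$. Multiplying by $p$, we obtain
$$\|k!\,h\alpha\,x^{k-i}p^i\|\ll X^2H^{-i}\qquad(2\le i\le k).$$
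For $i>3j$ we have $X^3H^{-i}\le1/H$. So Lemma \ref{l32} applies with $l=3j$, and gives
\begin{equation}\label{6.2}
\|k!\,hp^{3j}\alpha\|\ll X^{3j-1-k}.
\end{equation}

Let $\fX$ be the set of $\alpha$ satisfying \eqref{6.2} for some $p$ and some integer $h$ with $0<|h|\le4XP$. Its measure is $O(P^2X^{3j-k})$, which is small enough. If $\alpha\notin\fX$, then $p'x=px'$. The fractions $x/p$ and $x'/p'$ are in lowest terms, so $(x,p)=(x',p')$.

We now have $\|k!(\alpha-\alpha')x^{k-i}p^i\|\ll H^{-i}$ for $1\le i\le k$. Lemma \ref{l32} with $l=j$ gives $\|k!\,p^j(\alpha-\alpha')\|\ll H^{-j}X^{j-k}$. As $pH\asymp Y$, the last assertion follows.
\end{proof}

Put $\fE'=\fE(\lambda)\setminus\fX$, and for an $H$-cell $\cC$ consider the sum
$$\sum_{(x,p)\in\mathcal V}\mes\{\alpha\in\fE':\bb(\alpha;x,p)\in\cC\}.$$
By Lemma \ref{l61} it has at most one non-zero term, and the set in that term is covered by $k!$ sets of the kind considered in Lemma \ref{l52}. The sum is therefore $O(\lambda^2H/Z)$. Integrating \eqref{6.1} over $\fE'$ and applying Lemma \ref{l31}, we obtain
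$$\lambda^{-K}YP\mes\fE'\ll X^\eps\lambda^2H/Z .$$
Thus $Z\mes\fE'\ll X^\eps\lambda^{K+2}H^2Y^{-2}$. Adding the contribution of $\fX$ completes the proof of Proposition \ref{p3}.

\section{Large values, III: $k=2$ and $3$}
We prove Proposition \ref{p4} by the duality method of Bourgain \cite{Bou89}. We need the following theorem of Baker \cite[Theorem 5.1]{Bak}. If $N$ is large and
$$\Bigl|\sum_{1\le a\le N}e(\beta_1a+\dots+\beta_ka^k)\Bigr|\ge A\ge N^{1-2^{1-k}+\eps},$$
then there is a natural number $q\le(N/A)^kN^\eps$ with $\|q\beta_i\|\le(N/A)^kN^{\eps-i}$ for $1\le i\le k$.

Write $\fE=\fE(\lambda;\ba)$ and $m=\mes\fE$, and assume that $m>0$. By duality and Cauchy's inequality,
$$(mY/\lambda)^2\le3Y\int_\fE\int_\fE|F(\alpha-\beta)|\dd\alpha\dd\beta .$$
The pairs with $|F(\alpha-\beta)|\le Y/(6\lambda^2)$ contribute at most half the left hand side. So there is a number $\lambda_1$ with $1\le\lambda_1\ll\lambda^2$ for which
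\begin{equation}\label{7.1}
\mes\{(\alpha,\beta)\in\fE^2:\alpha-\beta\in\fE(\lambda_1)\}\gg m^2\lambda_1\lambda^{-2}/\log X .
\end{equation}

Let $\eps$ be small in terms of $\eta$, and put $Q=\lambda_1^kX^\eps$, so that $Q\le Y$. Let $x_0=\min\cI-1$ and $\fB=\fB(x_0,Q)$. We apply Baker's theorem and multiply the resulting $q$ by $k!$. This shows that the indicator function of $\fE(\lambda_1)$ is at most
$$\Phi(\gamma)=\sum_{q\le Q}1_\fB(q\gamma).$$
By Lemma \ref{l33}, we have $\mes\fB\ll b$, where $b=QZ^{-1}(1+XQY^{-2})$.

The mean value of $\Phi$ is $O(Qb)$. Its Fourier coefficient at $h\ne0$ is $\sum_{q\mid h,\,q\le Q}\widehat{1_\fB}(h/q)$, and this is $O(X^\eps b)$. For $|h|$ up to any fixed power of $X$ this follows from the divisor bound. For larger $|h|$ it holds because $\fB$ is a union of $X^{O(1)}$ intervals. By Parseval's identity, the left hand side of \eqref{7.1} is therefore $O(m^2Qb+X^\eps mb)$.

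Now $Qb\ll Q^2Y^{-2}$, so that
$$Qb\,\lambda^2\lambda_1^{-1}\ll X^{2\eps}\lambda^{4k}Y^{-2}\ll X^{-\eta}.$$
The term $m^2Qb$ is thus negligible, and $m\ll X^{2\eps}\lambda^2\lambda_1^{-1}b$. Since $\lambda_1\ll\lambda^2$, Proposition \ref{p4} follows.

\section{The transference argument}
It remains to prove Proposition \ref{p5}. The argument is a variant of that in \cite{Sal,Wang}. Since those papers assume that $s>k(k+1)$, we give the details. Write $[N]=\{1,\dots,N\}$ and $\widehat f(\alpha)=\sum_mf(m)e(m\alpha)$. We quote two lemmas.

\begin{lemma}[{Salmensuu \cite[Lemma 1]{Sal}}]\label{l81}
Let $s\ge3$, $0<\sigma<1$, $B\ge1$ and $s-1<u<s$. There is an $\eta>0$ for which the following holds. Suppose that each of $f_1,\dots,f_s:[N]\to[0,\infty)$ satisfies the conditions:
\begin{enumerate}
\item[(i)] the mean of $f$ on every arithmetic progression in $[N]$ with at least $\eta N$ terms is at least $1/s+\sigma$;
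\item[(ii)] $f\le\nu$ for some function $\nu$ on $[N]$ with $\|\widehat\nu-\widehat{1_{[N]}}\|_\infty\le\eta N$;
\item[(iii)] $\int_0^1|\widehat f|^u\le BN^{u-1}$.
\end{enumerate}
Then $f_1*\dots*f_s(m)>0$ for all integers $m\in[N/2,N]$.
\end{lemma}

\begin{lemma}[{Matom\"aki and Shao \cite[Proposition 2.1]{MS}}]\label{l82}
There is a constant $C=C(k)$ with the following property. Let $x_0>Y_0$ be large, let $0<\delta<\frac12$ and $1\le M\le\delta^CY_0$, and let $|b_d|\le\tau_3(d)$. Put $\psi(x)=\sum_{i=1}^k\alpha_i(x-x_0)^i$. If
$$\Bigl|\sum_{M\le d\le2M}b_d\sum_{\substack{x_0<x\le x_0+Y_0\\ d\mid x}}e(\psi(x))\Bigr|\ge\delta Y_0(\log x_0)^C,$$
then there is a natural number $q\le\delta^{-C}$ with $\|q\alpha_i\|\le\delta^{-C}Y_0^{-i}$ for $1\le i\le k$.
\end{lemma}

We also use \cite[Theorems 10.3 and 10.8]{Har}. For fixed $q$, each reduced class modulo $q$ contains at least
\begin{equation}\label{8.1}
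(\kappa+o(1))\frac{|\cJ|}{\varphi(q)\log X}
\end{equation}
primes from any interval $\cJ\subset[X-Y,X+Y]$ with $|\cJ|\gg Y$. Here $\kappa=0.99$ if $\theta>\frac{11}{20}$, and $\kappa=0.09$ if $\frac{21}{40}<\theta\le\frac{11}{20}$. Our hypotheses ensure that $\kappa\theta s>2$. We may thus fix $\sigma>0$ with $\kappa\theta(\frac12-\sigma)>1/s+\sigma$. We also fix $u$ with $\max\{v,s-1\}<u<s$.

Let $w>k$ be a large constant, and put $W=k\prod_{p\le w}p$. In what follows $X=(n/s)^{1/k}$ is large in terms of $w$, and implicit constants do not depend on $w$. We have $n\equiv s\pmod R$, and either $s\ge3k$, or $k=2$ and $s\ge5$. Hence there are integers $c_1,\dots,c_s$ coprime to $W$ with $\sum c_i^k\equiv n\pmod{kW}$ (see \cite[Chapter 8]{Hua}). Put $N=\lfloor Z/(2W)\rfloor$, and choose integers
$$b_i\equiv c_i^k\pmod{kW}\quad\text{with}\quad b_i=X^k-\frac{3kWN}{4s}+O(W).$$
Then $m_0=(n-\sum b_i)/(kW)$ is an integer in $[N/2,N]$.

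Fix $i$, and omit it from the notation. For positive $x\equiv c\pmod W$, put $m(x)=(x^k-b)/(kW)$. If $m(x)\in[N]$, then $x\in\cI$. When $x=c+Wy$, the function $m(x)$ is an integral polynomial in $y$. Its linear coefficient is $c^{k-1}$, and its higher coefficients are divisible by every prime $p\le w$. It therefore permutes the residues modulo any number composed of such primes.

We use Selberg's sieve weights. Let $U=Y^{1/2-\sigma}$, write $\mathfrak c_l$ for Ramanujan's sum, and put
$$L(x)=\sum_{\substack{l\le U\\(l,W)=1}}\frac{\mu(l)\mathfrak c_l(x)}{\varphi(l)},\qquad J=\sum_{\substack{l\le U\\(l,W)=1}}\frac{\mu(l)^2}{\varphi(l)}\sim\frac{\varphi(W)}W\log U .$$
Then $L(p)=J$ for primes $p>U$. As is well known, $L(x)^2/J=\sum_{d\mid x}\xi_d$, where $|\xi_d|\le J\tau_3(d)$, and $\xi_d=0$ unless $d\le U^2$ and $(d,W)=1$. Define functions on $[N]$ by
$$\nu(m(x))=X^{k-1}L(x)^2/J,\qquad f(m(x))=X^{k-1}J\,1_{x\text{ prime}},$$
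and by $\nu=f=0$ at the remaining points. Thus $0\le f\le\nu$. If $f_1*\dots*f_s(m_0)>0$, then \eqref{1.1} has a solution of the required kind.

\begin{lemma}\label{l83}
Let $Q=X^\delta$, where $\delta>0$ is sufficiently small. If $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le Q$ and $|\beta|\le Q/N$, then
$$\widehat\nu(\alpha)=S(q,a)\widehat{1_{[N]}}(\beta)+O(N/Q).$$
Here $S(1,a)=1$, $S(q,a)=0$ for $1<q\le w$, and $S(q,a)\ll q^{\eps-1/k}$. For all other $\alpha$ one has $\widehat\nu(\alpha)\ll NQ^{-\delta_1}$, for some fixed $\delta_1\in(0,1)$.
\end{lemma}

\begin{proof}
Write $q=q_1q_2$, where $q_1$ is composed of primes dividing $W$ and $(q_2,W)=1$. Let $A(z)$ be the mean of $L^2/J$ over the class $z$ modulo $q_2$, and define
$$S(q,a)=\frac1q\sum_{y\bmod q}A(c+Wy)\,e\bigl(a\,m(c+Wy)/q\bigr).$$
We split $y$ into classes modulo $q$ and use the expansion in terms of the $\xi_d$. For $0\le t\le N$ this gives
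$$\sum_{m\le t}\nu(m)e(am/q)=S(q,a)t+O\bigl(X^\eps N(QY^{-2\sigma}+Y/X)\bigr).$$
The asymptotic formula follows by partial summation.

By the Chinese remainder theorem and the permutation property, $S(q,a)=0$ if $q_1>1$. Suppose then that $q=q_2$. The orthogonality of Ramanujan sums gives
$$A(z)=\frac1J\sum_{\substack{l\le U\\(l,qW)=1}}\frac{\mu(l)^2}{\varphi(l)}\Biggl(\sum_{\substack{l'\mid q\\ l'\le U/l}}\frac{\mu(l')\mathfrak c_{l'}(z)}{\varphi(l')}\Biggr)^2 .$$
Thus $A(z)=1$ when $q=1$. In general $A(z)$ depends only on $(z,q)$ and is at most $\tau(q)^2$. By M\"obius inversion, $A(z)=\sum_{d\mid(z,q)}A'(d)$ with $A'(d)\ll q^\eps$. Choose $a'$ with $kWa'\equiv a\pmod q$. Then \cite[Theorem 4.2]{Vau} shows that
$$S(q,a)\ll q^\eps\sum_{d\mid q}\frac1{dq}\Bigl|\sum_{z\bmod q}e(a'd^kz^k/q)\Bigr|\ll q^\eps\sum_{d\mid q}\frac{(q,d^k)^{1/k}}{d\,q^{1/k}}\ll q^{2\eps-1/k}.$$

Finally, suppose that $|\widehat\nu(\alpha)|\ge NQ^{-\delta_1}$. In this sum $x$ runs over an interval $(x_0,x_0+Y_0]$ with $x_0\in\Z$ and $Y_0\asymp Y$. We detect the congruence $x\equiv c\pmod W$ with additive characters and divide the range of $d$ dyadically. If $\delta_1$ is small, Lemma \ref{l82} then applies to a phase $\alpha x^k/(kW)+hx/W$. After clearing denominators, we obtain a natural number $q\le Q^{O(\delta_1)}$ with
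$$\|q\alpha x_0^{k-i}\|\le Q^{O(\delta_1)}Y^{-i}\qquad(1\le i\le k).$$
Since $\theta>\frac12$, Lemma \ref{l32} with $l=m=1$ gives $\|q\alpha\|\ll Q^{O(\delta_1)}/Z$. When $\delta_1$ is small enough, $\alpha$ is therefore of the form considered in the first part.
\end{proof}

We now verify condition (iii), with $B$ independent of $w$, by the method of \cite{Bou89}. Fix $v'$ with $v<v'<u$. Since $|\widehat f|\le\widehat\nu(0)\le2N$, it suffices to prove that
\begin{equation}\label{8.2}
N\mes\{\alpha\in\T:|\widehat f(\alpha)|\ge N/\lambda\}\ll\lambda^{v'}\qquad(\lambda\ge1).
\end{equation}
We have $|\widehat f(kW\alpha)|=X^{k-1}J|F(\alpha;\ba)|$ for a sequence $\ba$ of zeros and ones. As $v$ is permissible, the left hand side of \eqref{8.2} is $O(X^\eps\lambda^v)$. We may therefore assume that $\lambda\le X^{\delta_2}$, where $\delta_2>0$ is as small as we please.

Let $\alpha_1,\dots,\alpha_V$ be $1/N$-separated points at which $|\widehat f|\ge N/\lambda$. By Cauchy's inequality,
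$$(VN/\lambda)^2\le2N\sum_{i,l}|\widehat\nu(\alpha_i-\alpha_l)| .$$
Put $Q_1=(C_1\lambda)^{4k}$, where $C_1$ is a large constant. By Lemma \ref{l83}, we have $|\widehat\nu|\le N/(4\lambda^2)$ except on the arcs with $q\le Q_1$. On these arcs,
$$\widehat\nu(\alpha)=O\bigl(Nq^{\eps-1/k}(1+N\|\alpha-a/q\|)^{-1}+N/Q\bigr).$$
The function
$$\Psi(\beta)=N^{-2}\Bigl(\bigl|\widehat{1_{[N]}}(\beta)\bigr|^2+\bigl|\widehat{1_{[N]}}\bigl(\beta+\tfrac1{2N}\bigr)\bigr|^2\Bigr)$$
satisfies $\Psi(\beta)\gg(1+N\|\beta\|)^{-2}$. Its Fourier coefficients are $O(1/N)$ and are supported in $(-N,N)$. Hence, by H\"older's inequality,
$$V^2\lambda^{-2k-\eps}\ll\sum_{i,l}\sum_{q\le Q_1}\frac1q\sum_{a\bmod q}\Psi(\alpha_i-\alpha_l-a/q)\ll\frac1N\sum_{|m|<N}D(m)|T(m)|^2,$$
where $T(m)=\sum_ie(m\alpha_i)$ and $D(m)$ counts the natural numbers $q\le Q_1$ dividing $m$.

Let $t$ be a large fixed integer, and take $\delta_2$ so small that $Q_1^t\le N$. Then
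$$\frac1N\sum_{|m|<N}D(m)^t\ll\sum_{q_1,\dots,q_t\le Q_1}\frac1{[q_1,\dots,q_t]}\ll\lambda^\eps .$$
Also $|T(m)|\le V$, and the large sieve gives $\sum_{|m|<N}|T(m)|^2\ll NV$. Another application of H\"older's inequality yields $V^2\ll\lambda^{2k+\eps}V^{1+1/t}$. Since $v'>2k$, we conclude that $V\ll\lambda^{v'}$ when $t$ is large. This proves \eqref{8.2}.

Lemma \ref{l81} now supplies a number $\eta$ that does not depend on $w$. By Lemma \ref{l83} and the bound $\widehat{1_{[N]}}(\alpha)\ll\|\alpha\|^{-1}$, we have
$$\|\widehat\nu-\widehat{1_{[N]}}\|_\infty\ll N\bigl(w^{-1/(2k)}+Q^{-\delta_1}\bigr).$$
We fix $w\ge2/\eta$ large enough for condition (ii) to hold.

Lastly, let $\mathcal P\subset[N]$ be an arithmetic progression with at least $\eta N$ terms. Its common difference $d$ is at most $w$. By the permutation property, the integers $x$ with $m(x)\in\mathcal P$ form one reduced class modulo $dW$, in an interval of length $(1+o(1))dW|\mathcal P|X^{1-k}$. By \eqref{8.1}, the mean of $f$ on $\mathcal P$ is at least
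$$(\kappa+o(1))\frac{WJ}{\varphi(W)\log X}=\kappa\theta\bigl(\tfrac12-\sigma\bigr)+o(1)>\frac1s+\sigma .$$
This is condition (i). Lemma \ref{l81} shows that $f_1*\dots*f_s(m_0)>0$, and the proof of Proposition \ref{p5} is complete.

\end{document}
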